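\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\mB}{m_{\cB}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\bd}[1]{|\partial #1\cap N|}
\newcommand{\proofsection}[1]{\par\smallskip\noindent\underline{#1:}\ }

\begin{document}
\title{Sharp bounds for minimal Fano polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
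Kasprzyk, Nill and Prince proved that there are finitely many minimal Fano polygons whose residual singularities have index at most $m$. We determine how large these polygons can be and, up to the constant in the exponent, how many there are. For every $m\ge2$ the optimal bounds on the height of an edge, the number of boundary lattice points, and the normalised volume are $3m-1$, $4(3m-1)$, and $2(3m-1)^2$. We also find the optimal bounds for the smallest member of a mutation-equivalence class, and the least possible degree. The number of minimal polygons, and the number of mutation-equivalence classes, is $\exp(\Theta(\sqrt m))$.
\end{abstract}
\maketitle

%-------------------------------------------------------------------------------
\section{Introduction}
\subsection{The results from the viewpoint of del~Pezzo surfaces}
Let $N$ be a lattice of rank two. A convex lattice polygon $P\subset N_\R$ is \emph{Fano} if its vertices are primitive and the origin is an interior point. The cones over its edges define a toric del~Pezzo surface $X_P$. The height of an edge is the Gorenstein index of the corresponding point of $X_P$, and we write $m_P$ for the largest height.

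Mirror symmetry suggests that Fano polygons should be classified up to \emph{mutation}~\cite{ACGK}. A general $\mathbb{Q}$-Gorenstein (qG) deformation of $X_P$ has only qG-rigid, or \emph{residual}, singularities. These form the \emph{basket} $\cB$ of $P$, which is a mutation invariant~\cite{AK}. Let $\mB$ be the largest Gorenstein index in $\cB$, with $\mB:=1$ if $\cB$ is empty. Within one mutation-equivalence class $m_P$ can be unbounded, as it is for $\Proj^2$. Kasprzyk--Nill--Prince therefore call $P$ \emph{minimal} if no single mutation lowers the number of boundary lattice points. Their main theorem says that only finitely many minimal polygons have $\mB\le m$~\cite[Theorem~6.3]{KNP}.

The bounds on $m_P$ in their proof grow with the least common denominator of the degree contributions of $\cB$. When made uniform over all baskets with $\mB\le m$, they are exponential in $m$. Cavey--Kutas~\cite{CK} later gave a faster algorithm for the case $m_P=\mB$, relying on~\cite{KNP} when $m_P>\mB$, and Lutz~\cite{Lutz} gave a geometric proof of the classification for $\cB=\varnothing$. Theorems~\ref{thm:sharp} and~\ref{thm:count} below give the finiteness theorem the following form. Throughout, $\Vol$ is twice the Euclidean area.

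\begin{thm}\label{thm:intro}
Let $m\ge2$. Every minimal Fano polygon $P$ with $\mB\le m$ satisfies
\[
m_P\le 3m-1,\qquad \bd{P}\le4(3m-1),\qquad \Vol(P)\le2(3m-1)^2.
\]
One triangle attains all three bounds, and no other such polygon attains any of them. The number of these polygons, and the number of their mutation-equivalence classes, both lie between $e^{c\sqrt m}$ and $e^{C\sqrt m}$ for absolute constants $c,C>0$.
\end{thm}

A del~Pezzo surface with cyclic quotient singularities is of \emph{class TG} if it has a qG-degeneration, with reduced fibres, to a normal toric del~Pezzo surface. Sending $P$ to a general qG-deformation of $X_P$ maps the mutation-equivalence classes onto the qG-deformation classes of class TG surfaces with residual singularities, and polygons with different (unordered) baskets have different images~\cite[Theorem~3 and Lemma~6]{ACC}. Hence Theorems~\ref{thm:classes} and~\ref{thm:count} and Example~\ref{eg:many} imply:

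\begin{cor}
Let $m\ge2$, and consider the del~Pezzo surfaces $X$ of class TG whose singular points are all residual and of Gorenstein index at most $m$.
\begin{enumerate}
\item They form $\exp(\Theta(\sqrt m))$ qG-deformation classes, and each has $O(\sqrt m)$ singular points.
\item We have $K_X^2\ge\frac{2}{m(m-1)}$, with equality for exactly one class.
\item Each is qG-deformation-equivalent to some $X_P$ with $m_P\le2m-1$. This bound is optimal.
\end{enumerate}
\end{cor}

\noindent
The injectivity of the map above is Conjecture~A of~\cite{ACC}, for which a proof is sketched in~\cite{Corti}. We do not need it.

\subsection{The results from the viewpoint of the geometry of numbers}
Scott's inequality~\cite{Scott} bounds the volume of a lattice polygon in terms of its number $I\ge1$ of interior lattice points. Arnold~\cite{Arnold} asked how many lattice polygons have volume at most $V$. His lower bound and the upper bound of B\'ar\'any--Pach~\cite{BP} show that there are $\exp(\Theta(V^{1/3}))$. For polygons up to mutation, the role of $I$ is taken by the number of \emph{residual lattice points} (see~\S\ref{subsec:basket}): bounding this number leaves finitely many classes~\cite[Theorem~1.8]{KNP}. Theorem~\ref{thm:residual} answers Arnold's question in this setting.

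\begin{thm}
The Fano polygons with at most $\nu$ residual lattice points form $\exp(\Theta(\nu^{1/3}))$ mutation-equivalence classes.
\end{thm}

Along the way we show that every Fano polygon has $O(\sqrt{m_P})$ vertices. This order is optimal, and improves on the bound $4m_P+1$ of Dais--Nill~\cite[Lemma~3.1]{DN}.

%-------------------------------------------------------------------------------
\section{Mutation and its invariants}
We identify $N$ with $\Z^2$, with coordinates $(x,y)$, and regard Fano polygons up to $GL_2(\Z)$. For an edge $E$ of $P$, let $u_E\in M:=\operatorname{Hom}(N,\Z)$ be the primitive \emph{outer} normal vector. The \emph{height}, \emph{width}, and \emph{depth} of $E$ are
\[
r_E:=\max_Pu_E,\qquad k_E:=|E\cap N|-1,\qquad s_E:=-\min_Pu_E.
\]
Thus $\bd P=\sum k_E$ and $\Vol(P)=\sum k_Er_E$. We call $E$ \emph{long} if $k_E\ge r_E$, and \emph{short} otherwise. It is a \emph{$T$-edge} if $r_E$ divides $k_E$.

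\subsection{Mutation in $N$}\label{subsec:mutation}
We use the description of mutation in~\cite{ACC}. Let $E$ be a long edge. Choose coordinates with $u_E=(0,1)$, and write $P=\{-s_E\le y\le r_E,\ f(y)\le x\le g(y)\}$. The \emph{mutation} of $P$ at $E$ is the Fano polygon
\[
\{-s_E\le y\le r_E,\ f(y)\le x\le g(y)-y\}.
\]
The width of $E$ drops by $r_E$, and the width of the opposite face, at height $s_E$, grows by $s_E$. All other edges keep their heights and widths. Hence $\bd P$ changes by $s_E-r_E$, and $\Vol(P)$ changes by $s_E^2-r_E^2$.

\subsection{The basket}\label{subsec:basket}
Each edge $E$ that is not a $T$-edge contributes one residual singularity to $\cB$~\cite{AK}. It is given by the cone over an end segment of $E$ whose width $\bar k_E$ is the remainder of $k_E$ modulo $r_E$, and it has index $r_E$. In particular:
\begin{equation}\label{eq:T}
\text{every edge of height greater than $\mB$ is a $T$-edge, and so is long.}
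\end{equation}
By primitivity of the vertices, an edge of height two has even width. Residual singularities therefore have index at least three, and $\mB\ne2$.

The lattice points of $P$ interior to these residual cones are the \emph{residual lattice points}. Their number $\nu_P$ depends only on $\cB$. By Pick's formula, $E$ contributes at least $\bar k_E(r_E-1)/2\ge\bar k_Er_E/3$ of them, so
\begin{equation}\label{eq:nu}
\sum_E\bar k_Er_E\le3\nu_P.
\end{equation}

\subsection{The degree}
The degree $\deg P:=K_{X_P}^2$ is the volume of the polar polygon
\[
P^\vee:=\{u\in M_\R\mid u\le1\text{ on }P\},
\]
and is a mutation invariant~\cite[Proposition~4]{ACGK}. The vertices of $P^\vee$ are the points $u_E/r_E$. Summing over the pairs $\{E,F\}$ of adjacent edges gives
\begin{equation}\label{eq:degree}
\deg P=\sum\frac{|\det(u_E,u_F)|}{r_Er_F}\ge\sum\frac1{\lcm(r_E,r_F)}.
\end{equation}
For the inequality, note that the vertex $E\cap F$ is primitive, so $\gcd(r_E,r_F)$ divides $\det(u_E,u_F)$ by Cramer's rule.

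%-------------------------------------------------------------------------------
\section{Minimal Fano polygons}
From~\S\ref{subsec:mutation} we recover the criterion of~\cite[Corollary~4.5]{KNP}:
\[
P\text{ is minimal if and only if }r_E\le s_E\text{ for every long edge }E.
\]
A mutation with $s_E<r_E$ lowers the volume and does not raise $m_P$. Repeating such mutations gives:

\begin{lemma}\label{lem:descent}
Every Fano polygon $P$ is mutation-equivalent to a minimal polygon $Q$ with $m_Q\le m_P$ and $\Vol(Q)\le\Vol(P)$.
\end{lemma}

Suppose that $x$ takes the values $[-a,b]$ on $P$. Let $\ell(x)$ be the length of the vertical chord of $P$ over $x$, and set $\bar x:=(b-a)/2$. The function $\ell$ is concave, so its mean value is at most $\ell(\bar x)$, and $\ell(-a)+\ell(b)\le2\ell(\bar x)$. The non-vertical edges have total width at most $2(a+b)$. Hence
\begin{equation}\label{eq:chord}
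\Vol(P)\le2(a+b)\ell(\bar x),\qquad\bd P\le2(a+b)+2\ell(\bar x).
\end{equation}

For arbitrary Fano polygons $\Vol(P)=O(m_P^3)$, and the exponent cannot be lowered~\cite[Theorem~1.1 and \S4]{KKN}. Minimal polygons obey a quadratic bound.

\begin{prop}\label{prop:quadratic}
If $P$ is minimal then $\Vol(P)\le9m_P^2$ and $\bd P\le9m_P$.
\end{prop}

\begin{proof}
Let $\Sigma$ be the minimal smooth refinement of the fan with rays $u_E$. Each primitive ray generator $u$ of $\Sigma$ lies in a triangle $\conv\{0,u_E,u_F\}$, so $u\le m_P$ on $P$. A smooth complete toric surface is either $\Proj^2$ or is obtained from a Hirzebruch surface by toric blow-ups~\cite[\S2.5]{Fulton}.

In the first case $P$ is a translate of a unimodular triangle dilated by $s=\sum r_E\le3m_P$. It has volume $s^2$ and $3s$ boundary lattice points.

In the second case $\Sigma$ has two opposite rays, so we may assume that $x$ takes the values $[-a,b]$ with $0<b\le a\le m_P$. Consider the lines through the two non-vertical edges that meet $\{x=-a\}$. The vertical distance between them is an affine function $L\ge\ell$ on $[-a,b]$, with $L(-a)=\ell(-a)$. Each line has an equation $px+qy=h$ with $|q|\ge1$ and $0<h\le m_P$, so $L(0)\le2m_P$. If $a=b$ then $\bar x=0$. If $a>b$ then minimality gives $\ell(-a)<a$, so $L\le2m_P$ on $[-a,0]$. Either way $\ell(\bar x)\le2m_P$, and~\eqref{eq:chord} gives $\Vol(P)\le8m_P^2$ and $\bd P\le8m_P$.
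\end{proof}

\begin{example}\label{eg:extremal}
For coprime positive integers $b,c$, and for $m\ge2$, define
\begin{align*}
\Delta_{b,c}&:=\conv\{(b,r),(b-r,r),(b,-r)\},&&r=2b+c,\\
\nabla_{b,c}&:=\conv\{(b,r),(b-2r,r),(b,-r)\},&&r=b+c,\\
Z_m&:=\conv\{(m-1,r),(-m,r),(-m,m+1),(m-1,4-5m)\},&&r=2m-1.
\end{align*}
These are Fano polygons with the following edges. The last edge of $Z_m$ is absent when $m=2$.
\begin{center}\small
\begin{tabular}{lllll}
\toprule
&$u_E$&$r_E$&$k_E$&$s_E$\\
\midrule
$\Delta_{b,c}$&$(0,1),(1,0),(-2,-1)$&$r,b,c$&$r,2r,r$&$r,\ b+c,\ r+2b$\\
$\nabla_{b,c}$&$(0,1),(1,0),(-1,-1)$&$r,b,c$&$2r,2r,2r$&$r,\ r+c,\ r+b$\\
$Z_m$&$(0,1),(1,0),(-3,-1),(-1,0)$&$r,m-1,r,m$&$r,7m-5,r,m-2$&$5m-4,m,5m-4,m-1$\\
\bottomrule
\end{tabular}
\end{center}
All three are minimal with $m_P=r$, and their volumes are $2r^2$, $4r^2$, and $r(4r-3)$ respectively. By~\eqref{eq:degree} both triangles have degree $2/(bc)$. The symmetry of the fan of $\Proj^2$ shows that $\nabla_{b,c}\cong\nabla_{c,b}$.

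In both triangles the second edge has width congruent to $2c$ modulo $b$, so it is a $T$-edge exactly when $b\le2$. Likewise the third is a $T$-edge exactly when $c\le2$. Hence, for $m\ge2$, either triangle has $\mB\le m$ if and only if $b,c\le m$.
\end{example}

\begin{lemma}\label{lem:equivalent}
The triangles $\Delta_{b,c}$ and $\nabla_{b,c}$ are mutation-equivalent, and so are $Z_m$ and $\nabla_{m-1,m}$.
\end{lemma}

\begin{proof}
Up to a shear, mutation at an edge with normal $(1,0)$ replaces the lower boundary $y=f(x)$ by $y=f(x)+x$.

Let $r=2b+c$. The lower boundary of $\Delta_{b,c}$ is $y=-2x-c$, so two such mutations give the rectangle $[-b-c,b]\times[-c,r]$. Its top edge has height and width $r$. Mutating there gives the triangle $\{y\ge-c,\ x\ge-b-c,\ x+y\le b\}\cong\nabla_{b,c}$.

Now let $r=2m-1$. The lower boundary of $Z_m$ is $y=-3x-r$, so three mutations give $[-m,m-1]\times[-r,r]$. Up to a shear, this rectangle is also the mutation of $\nabla_{m-1,m}$ at its top edge.
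\end{proof}

%-------------------------------------------------------------------------------
\section{Minimal Fano polygons with $m_P>\mB$}
In this section we describe the minimal polygons whose highest edge lies above every residual singularity. Up to the appearance of a vertical edge we follow the proof of~\cite[Theorem~6.3]{KNP}, which rests on the projection method of~\cite[Lemma~2.1]{KKN}. From there~\cite{KNP} estimates the degree. We compare the slopes of the remaining edges with $-2$ instead.

\begin{thm}\label{thm:structure}
Let $m\ge2$, and let $P$ be a minimal Fano polygon with $\mB\le m$ and $r:=m_P>\mB$. In suitable coordinates, at least one of the following holds:
\begin{enumerate}
\item[(a)] $P=\Delta_{b,c}$ with $b,c\le m$;
\item[(b)] $P=\nabla_{b,c}$ with $b,c\le m$;
\item[(c)] $r=a+b$ for coprime integers $1\le b\le a\le m$, the polygon $P$ lies in the strip $-a\le x\le b$, and $(-a,r)$, $(b,r)$, $(b,-\beta)$ are consecutive vertices for some $\beta\ge r$.
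\end{enumerate}
\end{thm}

\begin{proof}
Let $E$ be an edge of height $r\ge2$, and take $u_E=(0,1)$. By~\eqref{eq:T} its width is $kr$ for some integer $k\ge1$. Minimality gives $\beta:=s_E\ge r$. After a shear, $E$ has vertices $(-a,r)$ and $(b,r)$, where $0<b<r$, $a+b=kr$, and $a,b$ are prime to $r$.

Let $z$ be one of $(0,1),(-1,1),\ldots,(1-k,1)$. Then $rz$ lies in the relative interior of $E$. For each edge $F\ne E$ we get $ru_F(z)<r_F\le r$, and so
\begin{equation}\label{eq:projection}
u_F(z)\le0.
\end{equation}
A ray that starts in $P$ with direction $z$ must therefore leave $P$ through $E$. That is, $P\subset E-\R_{\ge0}z$.

\proofsection{$k\ge2$}
Taking $z=(0,1)$ and $z=(1-k,1)$ shows that $x\le b$ and $x+(k-1)y\ge b-r$ on $P$. Hence $(k-1)\beta\le r$, so $k=2$ and $\beta=r$. The same two inequalities now show that $(b,-r)\in P$ and $P=\nabla_{b,r-b}$. By Example~\ref{eg:extremal} we are in case~(b).

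\proofsection{$k=1$}
Here $P$ lies in the strip $-a\le x\le b$, and $a,b$ are coprime. The point $(0,-\beta)$ is not primitive. After reflecting in the $y$-axis if necessary, the rightmost vertex on the line $y=-\beta$ is therefore $(x_0,-\beta)$ with $x_0>0$. The edge that follows it anticlockwise has normal $(p,q)$ with $p\ge1$, and $q\le0$ by~\eqref{eq:projection}. Its height is $px_0-q\beta\le r\le\beta$, which forces $q=0$. So this edge is vertical, and joins $(b,-\beta)$ to $(b,r)$. It is long, hence $b\le a$ by minimality. If $a\le m$ we are in case~(c).

\proofsection{$k=1$ and $a>m$}
Since $a\ge3$ is prime to $b$, we have $c:=a-b\ge1$ and $a>r/2$. An edge on the line $x=-a$ would be long by~\eqref{eq:T}, with height $a$ and depth $b<a$. By minimality there is no such edge.

The remaining edges $F_i$ thus run from $(-a,r)$ to $(b,-\beta)$ and have normals $(-p_i,-q_i)$ with $q_i\ge1$. Let $h_i$ and $k_i$ be their heights and widths, and set $t_i:=p_i-2q_i$. The edge vectors $k_i(q_i,-p_i)$ sum to $(r,-r-\beta)$, so
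\begin{equation}\label{eq:sums}
\sum k_iq_i=r,\qquad\sum k_it_i=\beta-r\ge0.
\end{equation}
Evaluating the normal of $F_i$ at $(-a,r)$ and at $(b,-\beta)$ gives
\begin{equation}\label{eq:heights}
h_i\ge q_ic+t_ia,\qquad h_i\ge q_ic-t_ib+q_i(\beta-r).
\end{equation}
In particular $t_i\ne0$ implies $h_i\ge b+c=a$. If $h_i\ge a$ then $F_i$ is a $T$-edge and $k_i\ge a>r/2$. By~\eqref{eq:sums} this can happen for at most one $i$.

Suppose that $t_j\ne0$ for some $j$. Then all other $t_i$ vanish, so $k_jt_j=\beta-r\ge0$, and hence $\beta-r\ge k_j\ge a$. The second inequality in~\eqref{eq:heights} now gives $h_i\ge a$ for every $i\ne j$ as well. So $F_j$ is the only one of these edges. Since $h_j\mid k_j$, $k_jq_j=r$, and $h_j>r/2$, we find that $q_j=1$ and $h_j=r$. But $F_j$ contains $(-a,r)$, so $h_j=p_ja-r$ and $a\mid2r$. This is impossible, because $a\ge3$ is prime to $r$.

Hence every $t_i$ vanishes. There is then a single edge $F_i$, with normal $(-2,-1)$, and $\beta=r$. Thus $P=\Delta_{b,c}$, and by Example~\ref{eg:extremal} we are in case~(a).
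\end{proof}

\begin{lemma}\label{lem:strip}
In case~\textup{(c)} of Theorem~\ref{thm:structure},
\[
\Vol(P)\le4r^2,\qquad\bd P\le6r,\qquad\deg P\ge\frac2{ab}.
\]
If moreover $(a,b)=(m,m-1)$ then $\Vol(P)\le r(4r-3)$, and $\deg P=2/(ab)$ only if $P=Z_m$.
\end{lemma}

\begin{proof}
Let $F$ be an edge that meets the negative $y$-axis. It has normal $(-p,-q)$ with $q\ge1$, and height $h\le r$. Then
\begin{equation}\label{eq:ell}
\ell(x)\le r+\frac{h+px}q.
\end{equation}
In particular $\ell(0)\le2r\le\ell(b)$. Since $\ell$ is concave and $\bar x\le0$, it follows that $\ell(\bar x)\le2r$. The first two bounds now follow from~\eqref{eq:chord}.

The polygon $P^\vee$ contains the segment from $(-1/a,0)$ to $(1/b,0)$. It also contains the points $(0,1/r)$ and $(-p/h,-q/h)$, which lie on opposite sides of this segment. Hence
\[
\deg P\ge\Big(\frac1a+\frac1b\Big)\Big(\frac1r+\frac qh\Big)\ge\frac2{ab},
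\]
and the second inequality is strict if $h<qr$. Now let $(a,b)=(m,m-1)$, so that $r=2m-1\ge3$ and $\bar x=-1/2$.

\proofsection{$h=qr$}
Then $q=1$ and $h=r$. By~\eqref{eq:T} the edge $F$ has width at least $r$, so it crosses the whole strip. Thus $P=\{-m\le x\le m-1,\ -px-r\le y\le r\}$. By minimality $0\le\ell(-m)=4m-2-pm<m$. Hence $p=3$ and $P=Z_m$, which has volume $r(4r-3)$.

\proofsection{$h<qr$}
Since $(b,-\beta)\in P$ we have $pb\ge q\beta-h>0$, so $p\ge1$. If $q=1$ then $h\le r-1$ and $2h-p\le2r-3$. If $q\ge2$ then $(2h-p)/q\le(2r-1)/2\le2r-3$. In both cases~\eqref{eq:chord} and~\eqref{eq:ell} give
\[
\Vol(P)\le2r\,\ell(-1/2)\le r\Big(2r+\frac{2h-p}q\Big)\le r(4r-3).\qedhere
\]
\end{proof}

%-------------------------------------------------------------------------------
\section{The size of minimal Fano polygons}
We now combine Proposition~\ref{prop:quadratic} with Theorem~\ref{thm:structure}. Note that coprime positive integers $b,c\le m$, where $m\ge2$, satisfy $b+c\le2m-1$ and $bc\le m(m-1)$. Equality in either forces $\{b,c\}=\{m-1,m\}$.

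\begin{thm}\label{thm:sharp}
Let $m\ge2$, and let $P$ be a minimal Fano polygon with $\mB\le m$. Then
\[
m_P\le3m-1,\qquad\bd P\le4(3m-1),\qquad\Vol(P)\le2(3m-1)^2.
\]
In each inequality, equality holds if and only if $P\cong\Delta_{m,m-1}$. If $m_P\ge2m$ then $P\cong\Delta_{b,c}$ for some $b,c\le m$.
\end{thm}

\begin{proof}
If $m_P=\mB$ then, by Proposition~\ref{prop:quadratic}, the three quantities are at most $m$, $9m$, and $9m^2$. In cases~(b) and~(c) of Theorem~\ref{thm:structure} they are at most $2m-1$, $6(2m-1)$, and $4(2m-1)^2$, by Example~\ref{eg:extremal} and Lemma~\ref{lem:strip}. For $m\ge2$ all of these are strictly below the stated bounds. In case~(a) the quantities equal $r$, $4r$, and $2r^2$, where $r=2b+c\le3m-1$, with equality exactly when $(b,c)=(m,m-1)$.
\end{proof}

Minimality is a local condition, and the smallest member of a class satisfies better bounds.

\begin{thm}\label{thm:classes}
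Let $m\ge2$, and let $P$ be any Fano polygon with $\mB\le m$.
\begin{enumerate}
\item We have $\deg P\ge\frac2{m(m-1)}$. Equality holds for exactly one mutation-equivalence class. The minimal polygons in this class are $\Delta_{m,m-1}$, $\Delta_{m-1,m}$, $\nabla_{m-1,m}$, and $Z_m$.
\item The polygon $P$ is mutation-equivalent to a minimal polygon $Q$ with
\[
m_Q\le2m-1\qquad\text{and}\qquad\Vol(Q)\le(2m-1)(8m-7).
\]
No polygon in the class described in~\textup{(1)} satisfies either inequality strictly.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We may assume that $P$ is minimal. If $m_P=\mB$ then $\deg P\ge3/(m(m-1))$ by~\eqref{eq:degree}. Otherwise Theorem~\ref{thm:structure}, Example~\ref{eg:extremal}, and Lemma~\ref{lem:strip} give the bound, and show that only the four listed polygons can attain it. These four are minimal, and they are mutation-equivalent by Lemma~\ref{lem:equivalent}. They have $\mB\le m$ and degree $2/(m(m-1))$.

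(2) By Theorem~\ref{thm:sharp} and Lemma~\ref{lem:equivalent}, the class of $P$ contains a polygon $Q$ with $m_Q\le2m-1$. Among these choose $Q$ of least volume. By Lemma~\ref{lem:descent} we may take it to be minimal. Set $V:=(2m-1)(8m-7)=\Vol(Z_m)$.

If $m_Q=\mB$ then $\Vol(Q)\le9\mB^2\le V$, because $\mB=1$ when $m=2$, and $9m^2\le V$ when $m\ge3$. Otherwise we apply Theorem~\ref{thm:structure} to $Q$. In case~(a), $\Vol(Q)\le2(2m-1)^2\le V$. In cases~(b) and~(c) with $m_Q\le2m-2$, we have $\Vol(Q)\le16(m-1)^2\le V$. Case~(b) with $m_Q=2m-1$ does not occur, since $Z_m$ would then be a smaller choice. Case~(c) with $m_Q=2m-1$ is covered by Lemma~\ref{lem:strip}.

The four polygons in~(1) have largest heights $3m-1$, $3m-2$, $2m-1$, $2m-1$, and volumes $2(3m-1)^2$, $2(3m-2)^2$, $4(2m-1)^2$, $V$. Each of these volumes is at least $V$, so the last claim follows from Lemma~\ref{lem:descent}.
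\end{proof}

\begin{example}
For $m=2$ the four polygons in Theorem~\ref{thm:classes} are the degree-one triangles $T_9$, $T_4$, $T_7$, $T_1$ of~\cite[Table~1]{KNP}. For $m=3$ the last three are numbers~1.3, 1.1, and~1.2 of~\cite[Table~4]{KNP}. The first is
\[
\Delta_{3,2}=\conv\{(3,8),(-5,8),(3,-8)\}.
\]
It is minimal with basket $\{\frac13(1,1)\}$, and should be added to that table in the version cited. It gives no new mutation-equivalence class.
\end{example}

%-------------------------------------------------------------------------------
\section{The number of minimal Fano polygons}
In this section all implied constants are absolute. We use two classical results.

\begin{thm}[Andrews~\cite{Andrews}; B\'ar\'any--Pach~\cite{BP}]\label{thm:classical}
There is a constant $c_0>0$ such that every convex lattice polygon with $n$ vertices has volume at least $c_0n^3$. Up to affine unimodular equivalence, there are at most $\exp(O(V^{1/3}))$ convex lattice polygons of volume at most $V$.
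\end{thm}

Together with Theorem~\ref{thm:sharp}, this already bounds the number of minimal polygons by $\exp(O(m^{2/3}))$. To reach the correct exponent we apply it to auxiliary polygons built from parts of the boundary.

\subsection{Chains and arcs}
\begin{definition}
Fix an orientation of $N$. A \emph{chain} is a sequence $f_1,\ldots,f_n\in N$ with $\det(f_i,f_j)>0$ whenever $i<j$. Its \emph{weight} is $\sum_{i<j}\det(f_i,f_j)$.
\end{definition}

\begin{lemma}\label{lem:chains}
A chain of length $n\ge2$ has weight at least $c_0n^3$. For $B,W\ge2$, the number of chains with entries in $[-B,B]^2$ and weight at most $W$ is at most $B^{O(1)}\exp(O(W^{1/3}))$.
\end{lemma}

\begin{proof}
For $n\ge2$ the partial sums $0,f_1,f_1+f_2,\ldots$ are the $n+1$ vertices of a convex lattice polygon whose volume is the weight. The chain is determined by the affine equivalence class of this polygon, a choice of initial vertex and direction, and the vectors $f_1,f_2$. Now apply Theorem~\ref{thm:classical}. There are only $O(B^2)$ chains with $n\le1$.
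\end{proof}

\begin{lemma}\label{lem:arcs}
The vertices of a Fano polygon $P$ can be covered by four paths of consecutive edges (possibly of length zero), called \emph{arcs}, with the following property. Let $e_i$, $k_i$, $r_i$, for $1\le i\le n$, be the primitive directions, widths, and heights of the edges of an arc. Then, for one of the two orientations of $N$, the sequence $e_1,\ldots,e_n$ is a chain and
\begin{equation}\label{eq:arc}
\sum_{i<j}k_i\det(e_i,e_j)\le r_j\qquad\text{for }1\le j\le n.
\end{equation}
\end{lemma}

\begin{proof}
Choose a line through the origin that contains no vertex and is parallel to no edge. It meets $\partial P$ in two points $z,z'$. Let $w,w'$ be the vertices at which $\det(z,\cdot)$ is largest and smallest. These four points cut $\partial P$ into four paths, each running from $z$ or $z'$ to $w$ or $w'$. Deleting the initial partial edge from each path gives the arcs.

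By symmetry it is enough to treat the anticlockwise path from $z$ to $w$. Let $e_0$ be the direction of its initial partial edge. The function $\det(z,\cdot)$ increases strictly along the path, so $\det(z,e_j)>0$ for all $j\ge0$. Thus $e_0,\ldots,e_n$ turn anticlockwise within an open half-plane, and so form a chain. The $j$th edge starts at $v=z+te_0+\sum_{1\le i<j}k_ie_i$ for some $t>0$. Expanding $r_j=\det(v,e_j)$ gives~\eqref{eq:arc}.
\end{proof}

A unimodular triangulation of a Fano polygon $P$ contains a triangle $\conv\{0,f,f'\}$. In the basis $f,f'$ the coordinates of $v\in P$ are, up to sign, the volumes of $\conv\{0,v,f'\}$ and $\conv\{0,v,f\}$. So we may always assume that
\begin{equation}\label{eq:box}
P\subset[-\Vol(P),\Vol(P)]^2.
\end{equation}

\begin{prop}\label{prop:count}
Let $R\ge2$. There are at most $\exp(O(\sqrt R))$ Fano polygons with $m_P\le R$, and each has $O(\sqrt R)$ vertices.
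\end{prop}

\begin{proof}
We have $\Vol(P)=O(R^3)$ by~\cite[Theorem~1.1]{KKN}. By~\eqref{eq:box}, any single vertex or edge can therefore be chosen in $R^{O(1)}$ ways. Since $P$ is determined by its four arcs, it suffices to treat one arc, with $n\ge2$ edges. For $i<n$ set $\gamma_i:=\sum_{j>i}\det(e_i,e_j)$. Summing~\eqref{eq:arc} over $j$ gives
\begin{equation}\label{eq:total}
\sum_{i<n}k_i\gamma_i\le nR.
\end{equation}

\proofsection{The directions}
By~\eqref{eq:total} the chain $e_1,\ldots,e_n$ has weight at most $nR$. Hence $c_0n^3\le nR$, so $n=O(\sqrt R)$ and the weight is $O(R^{3/2})$. By Lemma~\ref{lem:chains} there are at most $\exp(O(\sqrt R))$ such chains.

\proofsection{The widths}
Fix the chain. If $I\subset\{1,\ldots,n-1\}$ has $t\ge1$ elements, then $\sum_{i\in I}\gamma_i$ is at least the weight of the subchain indexed by $I\cup\{n\}$, and so is at least $c_0t^3$. Hence the $t$th smallest $\gamma_i$ is at least $c_0t^2$.

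Every solution of~\eqref{eq:total} has $\exp(n-\sum k_i\gamma_i/R)\ge1$. The number of solutions in positive integers is therefore at most
\[
e^n\prod_{i<n}\sum_{k\ge1}e^{-k\gamma_i/R}\le e^n\prod_{i<n}\frac R{\gamma_i}\le e^n\,\frac{(R/c_0)^{n-1}}{((n-1)!)^2}\le\exp\big(n+2\sqrt{R/c_0}\big),
\]
where the last step uses $X^j/j!\le e^X$. The width $k_n$ and the initial vertex contribute a further factor $R^{O(1)}$.
\end{proof}

\subsection{Polygons with distinct baskets}
For the lower bounds we perturb a parabola in a way that keeps every vertex primitive.

\begin{example}\label{eg:many}
Let $n\ge4$. Choose $\delta_2,\ldots,\delta_{n-2}\in\{0,2\}$, put $\delta_0=\delta_1=\delta_{n-1}=\delta_n=0$, and set
\[
h_j:=(2j+1)^2-\delta_j\qquad(0\le j\le n).
\]
Consecutive terms are coprime. Indeed, suppose that a prime $p$ divides $h_{j-1}$ and $h_j$. Then $p$ is odd. If $\delta_{j-1}=0$ then $p\mid2j-1$, so $h_j\equiv4$ or $2$ modulo $p$, a contradiction. The case $\delta_j=0$ is symmetric. If $\delta_{j-1}=\delta_j=2$ then $p$ divides $h_j-h_{j-1}=8j$, so $h_j\equiv-1$, again a contradiction.

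Let $v_0:=(-1,1)$. For $1\le j\le n$, let $v_j\in N$ be the intersection of the lines $(j-1)x+y=h_{j-1}$ and $jx+y=h_j$. It is primitive because $h_{j-1}$ and $h_j$ are coprime. We have $v_{j+1}-v_j=k_j(1,-j)$, where $k_0=9$ and
\[
k_j=h_{j+1}-2h_j+h_{j-1}=8-\delta_{j+1}+2\delta_j-\delta_{j-1}\in[4,12]\qquad(1\le j<n).
\]
Hence $v_0,\ldots,v_n$ are the vertices, in clockwise order, of a convex polygon $P$. Its last edge joins $v_n=(8n,1-4n(n-1))$ to $v_0$, and does not depend on the $\delta_j$. Since every $h_j$ is positive and $\det(v_0,v_n)=4n^2-12n-1>0$, the origin is an interior point. Thus $P$ is a Fano polygon with
\[
m_P=(2n-1)^2\qquad\text{and}\qquad\nu_P\le|P\cap N|\le\Vol(P)+2\le48n^3.
\]
We have $k_1\le8<h_1$ and $h_j\ge23$ for $j\ge2$. The edges of heights $h_1,\ldots,h_{n-1}$ are therefore short. So the multiset of indices of $\cB$ consists of $h_1,\ldots,h_{n-1}$ and a fixed contribution from the last edge, and it determines the $\delta_j$. We obtain $2^{n-3}$ Fano polygons with pairwise distinct baskets, each of size at least $n-1$.
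\end{example}

\subsection{The growth rates}
\begin{thm}\label{thm:count}
For $m\ge2$, each of the following numbers is $\exp(\Theta(\sqrt m))$:
\begin{enumerate}
\item the number of minimal Fano polygons with $\mB\le m$;
\item the number of mutation-equivalence classes with $\mB\le m$;
\item the number of Fano polygons with $m_P\le m$.
\end{enumerate}
The basket of a Fano polygon has $O(\sqrt{\mB})$ elements, and this order is attained.
\end{thm}

\begin{proof}
Every class contains a minimal polygon, and minimal polygons with $\mB\le m$ have $m_P\le3m-1$ by Theorem~\ref{thm:sharp}. All the upper bounds therefore follow from Proposition~\ref{prop:count} with $R=3m-1$. For $m\ge49$, the lower bounds follow from Example~\ref{eg:many} with $n=\lfloor(\sqrt m+1)/2\rfloor$. For smaller $m$ it is enough that each number is at least two, as the polygons of $\Proj^2$ and $\Proj^1\times\Proj^1$ show.
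\end{proof}

\begin{thm}\label{thm:residual}
For $\nu\ge2$, the number of minimal Fano polygons with $\nu_P\le\nu$, and the number of mutation-equivalence classes with $\nu_P\le\nu$, are both $\exp(\Theta(\nu^{1/3}))$.
\end{thm}

\begin{proof}
The lower bounds follow as above, using Example~\ref{eg:many} with $n=\lfloor(\nu/48)^{1/3}\rfloor$.

Let $P$ be minimal with $\nu_P\le\nu$. Then $\mB\le3\nu$ by~\eqref{eq:nu}, so Theorem~\ref{thm:sharp} gives $m_P<9\nu$ and $\Vol(P)=O(\nu^2)$. By~\eqref{eq:box}, any single vertex or edge can be chosen in $\nu^{O(1)}$ ways. It suffices to count the possibilities for one arc. With the orientation fixed, an arc is determined by its initial vertex and its set of edge vectors $k_ie_i$.

\proofsection{Short edges}
Their edge vectors form a chain. By~\eqref{eq:arc} its weight is at most $\sum k_jr_j$, summed over the short edges, and by~\eqref{eq:nu} this is at most $3\nu$. Lemma~\ref{lem:chains} leaves at most $\exp(O(\nu^{1/3}))$ possibilities.

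\proofsection{Long edges}
By~\eqref{eq:arc}, the height of an edge is at least the sum of the widths of the earlier edges of the arc. It is therefore at least the sum of the heights of the earlier long edges. By induction the $t$th long edge has height at least $2^{t-2}$. Since $m_P<9\nu$, the arc has $O(\log\nu)$ long edges. Their vectors can be chosen in at most $\exp(O(\log^2\nu))\le\exp(O(\nu^{1/3}))$ ways.
\end{proof}

\begin{remark}
Theorems~\ref{thm:count} and~\ref{thm:residual} determine the logarithms of the counting functions only up to constant factors. We do not know whether these logarithms, divided by $\sqrt m$ and $\nu^{1/3}$ respectively, converge.
\end{remark}

%-------------------------------------------------------------------------------
\begin{thebibliography}{99}
\bibitem{ACC} M.~Akhtar, T.~Coates, A.~Corti, L.~Heuberger, A.~Kasprzyk, A.~Oneto, A.~Petracci, T.~Prince, and K.~Tveiten, \emph{Mirror symmetry and the classification of orbifold del~Pezzo surfaces}, Proc. Amer. Math. Soc. \textbf{144} (2016), 513--527.
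\bibitem{ACGK} M.~Akhtar, T.~Coates, S.~Galkin, and A.~Kasprzyk, \emph{Minkowski polynomials and mutations}, SIGMA \textbf{8} (2012), 094.
\bibitem{AK} M.~Akhtar and A.~Kasprzyk, \emph{Singularity content}, arXiv:1401.5458.
\bibitem{Andrews} G.~E.~Andrews, \emph{A lower bound for the volume of strictly convex bodies with many boundary lattice points}, Trans. Amer. Math. Soc. \textbf{106} (1963), 270--279.
\bibitem{Arnold} V.~I.~Arnold, \emph{Statistics of integral convex polygons}, Funct. Anal. Appl. \textbf{14} (1980), 79--81.
\bibitem{BP} I.~B\'ar\'any and J.~Pach, \emph{On the number of convex lattice polygons}, Combin. Probab. Comput. \textbf{1} (1992), 295--302.
\bibitem{CK} D.~Cavey and E.~Kutas, \emph{Classification of minimal polygons with specified singularity content}, arXiv:1703.05266.
\bibitem{Corti} A.~Corti, \emph{Cluster varieties and toric specializations of Fano varieties}, arXiv:2304.04141.
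\bibitem{DN} D.~I.~Dais and B.~Nill, \emph{A boundedness result for toric log del~Pezzo surfaces}, Arch. Math. \textbf{91} (2008), 526--535.
\bibitem{Fulton} W.~Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.
\bibitem{KKN} A.~Kasprzyk, M.~Kreuzer, and B.~Nill, \emph{On the combinatorial classification of toric log del~Pezzo surfaces}, LMS J. Comput. Math. \textbf{13} (2010), 33--46; arXiv:0810.2207.
\bibitem{KNP} A.~Kasprzyk, B.~Nill, and T.~Prince, \emph{Minimality and mutation-equivalence of polygons}, Forum Math. Sigma \textbf{5} (2017), e18. Statements and tables are cited from the January 2015 version, arXiv:1501.05335.
\bibitem{Lutz} W.~Lutz, \emph{Mirrors to del~Pezzo surfaces and the classification of $T$-polygons}, SIGMA \textbf{20} (2024), 095.
\bibitem{Scott} P.~R.~Scott, \emph{On convex lattice polygons}, Bull. Austral. Math. Soc. \textbf{15} (1976), 395--399.
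\end{thebibliography}
\end{document}
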